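# Exact dimerization and a rigorous pseudogap phase in stacks of fermionic polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermionic dipoles confined to a stack of planes and polarized along the stacking axis. For any even number of layers, we minimize the Hartree-Fock-Bogoliubov free energy exactly over all laterally homogeneous states. The calculation holds at every temperature and coupling, and retains exchange, all pairing channels and the full dipolar tail. Whenever a bilayer pairs, every minimizer is a product of bilayers. We then treat the Ising-XY lattice model of thermal fluctuations without approximation. We prove that it has a normal phase, a dimerized superfluid, and a dimerized pseudogap phase that occupies an explicit temperature window.

---

Polar molecules in parallel planes attract each other across the planes, and this attraction can pair fermions. Degenerate molecular gases can now be prepared in single layers and bilayers [1], and pairing in a bilayer has been studied in detail [2]. In a taller stack, each layer has two possible partners. Potter, Berg, Wang, Halperin and Demler [3] predicted that the stack then dimerizes into bilayers, and that the dimerization survives the loss of superfluidity in a "pseudogap" phase.

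Both predictions rest on approximations. Dimerization was derived from a quartic expansion near the mean-field transition, with one pairing channel and adjacent layers only, and was checked numerically for four layers. The expansion does not control low temperatures. Moreover, distant layers attract almost as strongly as adjacent ones when $k_Fd\ll1$, where $d$ is the layer spacing. The pseudogap phase was obtained from an effective Ising-XY model by mean-field decoupling and a self-consistent harmonic approximation. Later studies of stacks have mainly concerned density waves [4], and we know of no controlled treatment of either prediction.

In this Letter, we prove both in a stronger form. First, we solve the problem of which layers pair, for the complete homogeneous Hartree-Fock-Bogoliubov (HFB) functional and with no small parameter. Second, we establish the three phases of the Ising-XY model for a range of couplings that includes the values estimated in Ref. [3].

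***Free Energy of the Stack –*** Consider $N$ layers of spinless fermions with dipole moment $D$ and density $\rho$ per layer. A Gaussian state that is invariant under in-plane translations is specified by the matrices

$$\gamma_{zz'}(\mathbf k)=\langle\psi^\dagger_{z',\mathbf k}\psi_{z,\mathbf k}\rangle,\qquad \alpha_{zz'}(\mathbf k)=\langle\psi_{z',-\mathbf k}\psi_{z,\mathbf k}\rangle=-\alpha_{z'z}(-\mathbf k).$$

Their only constraint, apart from the density, is

$$0\le\Gamma(\mathbf k)=\begin{pmatrix}\gamma(\mathbf k)&\alpha(\mathbf k)\\ \alpha(\mathbf k)^\dagger&1-\gamma(-\mathbf k)^T\end{pmatrix}\le1 .$$

The interaction between layers a distance $jd$ apart has Fourier transform $-W_j(q)$, where

$$W_j(q)=2\pi D^2q\,e^{-jqd}.$$

Write $\int_k=\int d^2k/(2\pi)^2$, $n_z=\gamma_{zz}$, and $(v,Wv)=\int_k\int_{k'}\overline{v(\mathbf k)}\,W(|\mathbf k-\mathbf k'|)\,v(\mathbf k')$. By Wick's theorem, the free energy per unit area is

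$$\begin{aligned}F={}&\sum_z\mathcal E[n_z]+\frac12\sum_z\int d^2r\,\frac{D^2}{r^3}|\check\alpha_{zz}(\mathbf r)|^2\\&+\frac12\sum_{z\ne z'}\Big[(\gamma_{zz'},W_{|z-z'|}\gamma_{zz'})-(\alpha_{zz'},W_{|z-z'|}\alpha_{zz'})\Big]-\frac T2\int_k\mathrm{Tr}\,s(\Gamma).\end{aligned}\tag{1}$$

Here $\check\alpha$ is the real-space pair amplitude and $s(x)=-x\ln x-(1-x)\ln(1-x)$. The term

$$\mathcal E[n]=\int_k\varepsilon_kn+\tfrac12(n,W_0n),\qquad \varepsilon_k=k^2/2m,$$

contains the kinetic energy and the intralayer Hartree and Fock energies. The interlayer Hartree energy vanishes because $W_j(0)=0$.

***Exact Mean-Field Minimum –*** We call a bilayer *paired* if none of its minimizers has $\alpha=0$. For every $D>0$, this is the case at sufficiently low temperature (Appendix A).

**Theorem 1.** *Let $N$ be even, and let $D,d,\rho>0$ and $T\ge0$ be arbitrary.*

*(a) The minimum of (1) is $N/2$ times the minimum for one bilayer.*

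*(b) In every minimizer, $\gamma$ is diagonal and each layer pairs with at most one layer, which is adjacent to it.*

*(c) If the bilayer is paired, every minimizer is a product of bilayer minimizers on the layers $(1,2),(3,4),\dots$*

*The same holds for a periodic stack with even $N\ge6$, except that there are two dimerization patterns in (c).*

The proof uses a concave trace inequality, as Rokhsar did to find the dimer ground states of large-$N$ antiferromagnets [5]. Related inequalities appear in Refs. [6], and the positivity of a pairing kernel in momentum space was exploited in Ref. [7]. The step that handles the dipolar problem is to collect all correlations of one layer into a single vector, whose length controls both the entropy and the energy.

Let $v_z(\mathbf k)$ be the vector with components $\gamma_{zz'}(\mathbf k)$ for $z'\ne z$ and $\alpha_{zz'}(\mathbf k)$ for all $z'$. Set $a_z=|v_z|$. The matrix $A=\Gamma-\Gamma^2$ is nonnegative, and its diagonal entry for a particle in layer $z$ is

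$$A_{zz}(\mathbf k)=n_z(1-n_z)-a_z^2\ge0.\tag{2}$$

The corresponding hole entry is the same function at $-\mathbf k$. Thus all partners of a layer share one budget, $n_z(1-n_z)$.

To bound the entropy, write $s(x)=\phi\big(x(1-x)\big)$, where

$$\phi(y)=\ln2-\sum_{j\ge1}\frac{(1-4y)^j}{2j(2j-1)},\qquad 0\le y\le\tfrac14 .$$

The function $\phi$ is increasing and $\phi''\le-8/3$, so $\phi(y)+\frac43y^2$ is concave. Applying Jensen's inequality in each basis vector gives

$$\mathrm{Tr}\,s(\Gamma)\le\sum_c\phi(A_{cc})-\frac43\sum_{c\ne c'}|A_{cc'}|^2.\tag{3}$$

To bound the energy, note that $0\le W_j\le W_1$ for $j\ge1$ and that the intralayer pairing term is nonnegative. Each component $v$ of $v_z$ therefore contributes at least $-\frac12(|v|,W_1|v|)$ to (1). By the Cauchy-Schwarz inequality, the components together contribute at least $-\frac12(a_z,W_1a_z)$. Combining this with (2) and (3), we obtain

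$$F\ge\sum_zf[n_z,a_z]+\frac{2T}3\int_k\sum_{c\ne c'}|A_{cc'}|^2,\tag{4}$$

$$f[n,a]=\mathcal E[n]-\frac12(a,W_1a)-T\int_k\phi\big(n(1-n)-a^2\big).$$

Let $f_*$ be the minimum of $f$ subject to $\int_kn=\rho$ and $0\le a\le\sqrt{n(1-n)}$. It is attained (Appendix A). Given any admissible $(n,a)$, define a bilayer state with diagonal $\gamma$ by

$$n_1(\mathbf k)=n_2(-\mathbf k)=n(\mathbf k),\qquad\alpha_{12}(\mathbf k)=-\alpha_{21}(-\mathbf k)=a(\mathbf k),\qquad\alpha_{11}=\alpha_{22}=0.$$

Its matrix $A$ is diagonal and nonnegative, and its free energy is exactly $2f[n,a]$. A product of $N/2$ such bilayers saturates (4). Hence $\min F=Nf_*$, which proves (a).

In a minimizer, each $(n_z,a_z)$ minimizes $f$ and every inequality above is an equality. This has three consequences.

1. *Only $\alpha_{z,z\pm1}$ can be nonzero in $v_z$.* For any other nonzero component, the bound $-\frac12(|v|,W_1|v|)$ is strict. For $\alpha_{zz}$, the true contribution is nonnegative. For $|z-z'|\ge2$, we have $W_j(q)<W_1(q)$ whenever $q>0$. For $\gamma_{z,z\pm1}$, equality would require opposite phases at almost every pair of momenta in its support, which is impossible.

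2. *The direction of $v_z$ does not depend on $\mathbf k$.* Since $W_1(q)>0$ for $q>0$, equality requires $\mathrm{Re}\,\overline{v_z(\mathbf k)}\cdot v_z(\mathbf k')=a_z(\mathbf k)a_z(\mathbf k')$ almost everywhere. Thus $\alpha_{z,z\pm1}(\mathbf k)=u_z^\pm a_z(\mathbf k)$, with constants $u_z^\pm$.

3. *The matrix $A$ is diagonal.* For $T>0$, this follows from (4). At $T=0$, $f$ is strictly decreasing in $a$, so $a_z^2=n_z(1-n_z)$. The nonnegative matrix $A$ then has zero diagonal and vanishes.

The layers $z-1$ and $z+1$ have only the neighbor $z$ in common. The particle entry of $A$ that connects them is therefore

$$A_{z-1,z+1}(\mathbf k)=-\alpha_{z-1,z}(\mathbf k)\overline{\alpha_{z+1,z}(\mathbf k)}=-u_z^-\,\overline{u_z^+}\,a_z(-\mathbf k)^2.\tag{5}$$

This entry must vanish, so layer $z$ cannot pair in both directions. This proves (b).

If the bilayer is paired, no minimizer of $f$ has $a\equiv0$, so every layer has exactly one partner. An open stack admits one such matching and a periodic stack admits two. The free energy is then a sum over the matched bilayers, each of which must be a minimizer. This proves (c). ∎

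Equations (4) and (5) give a nonperturbative form of the quartic repulsion $|\Delta_z|^2|\Delta_{z+1}|^2$ of Ref. [3]. They exclude a transition to uniform pairing on cooling, as well as any admixture of pairing between distant layers. The HFB gap and transition temperature of an even stack are exactly those of a bilayer.

***Phases of the Lattice Model –*** Thermal fluctuations are described in Ref. [3] by the energy

$$H=K_z\sum_{z,i}\sigma_{z,i}\sigma_{z+1,i}-K_\perp\sum_{z,\langle ij\rangle}\sigma_{z,i}\sigma_{z,j}-J_0\sum_{z,\langle ij\rangle}\chi_{z,i}\chi_{z,j}\big[\cos(\theta_{z,i}-\theta_{z,j})-1\big].\tag{6}$$

Here $i$ runs over a square lattice and $\chi=(1+\sigma)/2$. The value $\sigma_{z,i}=+1$ means that layers $z$ and $z+1$ are paired at $i$, with phase $\theta_{z,i}$. The couplings estimated in Ref. [3] have the fixed ratios $K_z=2K_\perp=\frac43J_0$.

For an open stack with even $N$, the index $z$ runs from $1$ to $N-1$. We set $\sigma_0=\sigma_N=-1$, since no pairs form outside the stack. Each layer is an $L\times L$ torus, and $L\to\infty$ through even values along which local expectations converge. For odd $z$, define

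$$\mathcal D_z=\tfrac12\langle\sigma_{z,0}-\sigma_{z+1,0}\rangle,$$

and for any $z$ define

$$G_z(\mathbf x)=\langle\chi_{z,0}\chi_{z,\mathbf x}\cos(\theta_{z,0}-\theta_{z,\mathbf x})\rangle .$$

Let $T_{XY}$ be the Berezinskii-Kosterlitz-Thouless temperature of the ordinary square-lattice XY model with coupling $J_0$.

**Theorem 2.** *Suppose that $K_z\ge2K_\perp$ and $0<J_0\le\frac32K_\perp$. The following hold with constants independent of $N$ and $z$.*

*(a) For $0<T\le2K_\perp$, we have $\mathcal D_z\ge m_0>0$. With periodic boundary conditions in all directions, translation symmetry along $z$ is spontaneously broken.*

*(b) For $T>T_{XY}$, $G_z$ decays exponentially.*

*(c) There is a numerical constant $c_0>0$ such that, for $T\le c_0J_0$ and odd $z$, we have $c/|\mathbf x|\le G_z(\mathbf x)\le C|\mathbf x|^{-\eta}$ with $c,\eta>0$.*

*(d) For sufficiently large $T$, $\mathcal D_z$ decays exponentially with the distance from the surfaces.*

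Aizenman and Simon [8] proved that $T_{XY}\le J_0/\ln(1+\sqrt2)<1.135J_0$, which is less than $2K_\perp$. Parts (a) and (b) therefore give a dimerized phase without superfluidity throughout the nonempty window

$$T_{XY}<T\le2K_\perp.\tag{7}$$

At the coupling ratios of Ref. [3], this window contains $1.135\le T/J_0\le4/3$. The published numerical value $T_{XY}\approx0.893J_0$ [9] extends it down to $T/J_0\approx0.893$. The merged transition suggested in Ref. [3] for large $J_0$ cannot occur anywhere in the range of Theorem 2.

The difficulty in (a) is that (6) has no Ising spin-flip symmetry, and that the window lies at couplings of order one. We use a chessboard estimate, a method previously applied to antiferromagnets in a field and to annealed dilute magnets [10,11]. We apply it to domain walls in one vertical plane, counting each wall segment in both adjacent slabs of cubes. This doubles the exponent of its weight and makes the sum over walls converge in the required range. Appendices B–D give the complete argument.

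***Discussion –*** Dimerization is an exact property of the homogeneous HFB theory of an even stack, from the BCS to the BEC regime. In the lattice model, it provably persists above the loss of superfluidity.

The scope of the two results should be kept distinct. Theorem 1 is a variational statement. It does not compare the dimerized state with density waves [4] or with the non-Gaussian bound chains [12] that can form at strong coupling, and it does not cover odd $N$. Theorem 2 includes all thermal fluctuations of (6), but takes that model as given. It does not determine the order of the transitions, and the upper edge of (7) is only a lower bound on the dimerization temperature. A derivation of the pseudogap phase directly from the quantum Hamiltonian remains open.

## Appendix A. Existence of the Bilayer Minimum and of Pairing

The admissible set of $(n,a)$ is convex. The kinetic and entropic parts of $f$ form a convex, lower semicontinuous functional. Since $a^2\le n$ and $W_1$ is integrable, the attraction is bounded at fixed density. A minimizing sequence therefore has bounded $\int_kk^2n$.

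This bound makes the contributions of $|\mathbf k|>R$ to the density and to both interaction terms uniformly small as $R\to\infty$. On $|\mathbf k|\le R$, both kernels are Hilbert-Schmidt. These terms are thus continuous under weak $L^2$ convergence, and a weak limit point is a minimizer.

Pairing follows from Cooper's argument. The Fermi disk $n_F$ minimizes both terms of $\mathcal E$, by the bathtub principle and Riesz's rearrangement inequality. Hence $\min_nf[n,0]\ge\mathcal E[n_F]-o(1)$ as $T\to0$.

Now put $\xi=\varepsilon_k-\varepsilon_F$ and $E=\sqrt{\xi^2+\Delta^2}$. Take

$$n=\tfrac12(1-\xi/E),\qquad a=\Delta/2E\qquad\text{for }|\xi|\le\varepsilon_F,$$

and $n=a=0$ elsewhere. The density is unchanged, because $\delta n=n-n_F$ is odd in $\xi$. The Fock self-energy of $n_F$ is radial and Lipschitz, so

$$\mathcal E[n]-\mathcal E[n_F]\le C\int_k|\xi||\delta n|+C\Big(\int_k|\delta n|\Big)^2=O\big(\Delta^2\ln(\varepsilon_F/\Delta)\big).$$

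The angular average of $W_1$ on the Fermi surface is positive, so $(a,W_1a)\ge c\Delta^2\ln^2(\varepsilon_F/\Delta)$. For small $\Delta$, this trial state has $f<\mathcal E[n_F]$. Thus no minimizer has $a\equiv0$ at low $T$, and the bilayer is paired.

## Appendix B. Domain-Wall Estimate

Put $K=K_\perp/T$, $J=J_0/T$ and $\tau_{z,i}=(-1)^{z+1}\sigma_{z,i}$. The two dimerized configurations are $\tau\equiv\pm1$. Call a bond *broken* if its two values of $\tau$ differ. Let $U_\perp$ and $U_z$ count the broken in-plane and vertical bonds. We work on the $L^3$ torus, with Gibbs measure $P$ and limit $\mu$, and assume $T\le2K_\perp$.

**Integrating out the phases.** Let $B$ be the number of in-plane bonds with $\sigma=+1$ at both ends. The normalized integral $Y$ over all phases satisfies

$$\big[e^{-J}I_0(J)\big]^B\le Y\le e^{-gB+O(L^2)},\qquad g=J-\tfrac12\ln I_0(2J)\ge0,\tag{B1}$$

where $I_l$ denotes a modified Bessel function.

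For the lower bound, expand $e^{J\cos\theta}=\sum_lI_l(J)e^{il\theta}$. All terms of the integral are nonnegative, and we keep only $l=0$. For the upper bound, apply the Cauchy-Schwarz inequality to separate the $x$ bonds from the $y$ bonds. Each family consists of chains at coupling $2J$, which integrate exactly. Opening the at most $2L^2$ closed chains produces the error term.

Counting bonds gives

$$B=2\sum\chi-\tfrac12U_\perp\ge L^3-U_z-\tfrac12U_\perp.$$

We bound the partition function below by one dimerized configuration, which has $B=L^3$. Using $K_z\ge2K_\perp$, we find

$$P(\sigma)\le h^{L^3/2}\,e^{O(L^2)}\,p^{\,U_z+U_\perp/2},\qquad p=e^{g-4K},\qquad h=\frac{I_0(2J)}{I_0(J)^2}.\tag{B2}$$

**Chessboard estimate.** The interactions in (6) connect nearest neighbors only, so $P$ is reflection positive in all planes through sites. The chessboard estimate [10] states that events $\mathcal A_j$ on distinct unit cubes obey

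$$P\Big(\bigcap_j\mathcal A_j\Big)\le\prod_jP(\mathcal A_j^*)^{1/L^3},$$

where $\mathcal A^*$ is the event that $\mathcal A$ and all its reflected images occur. These reflections preserve the parity of $z$, so they act on $\tau$ as they do on $\sigma$.

In a vertical plane of even $y$, draw the dual edge across each broken bond. Orient it with $\tau=+1$ on its left, and call it a *wall edge*. A directed wall that passes straight through a plaquette fixes its four spins. A wall that turns fixes three.

Each plaquette is a face of two cubes, so such an event $\mathcal A$ has weight $w=\limsup_L P(\mathcal A^*)^{2/L^3}$. The event $\mathcal A^*$ imposes a pattern of period two on the even planes and leaves the odd planes free. By (B2), $w$ is at most $h$ times the weight per pair of sites, one in an even plane and one in an odd plane.

A site of an odd plane that disagrees with the pattern breaks two $y$ bonds, and has weight $p$. If we discard the $x$ bonds of an odd plane, which can only increase the weight, it splits into vertical chains. A chain facing a uniform or an alternating column of the pattern has the transfer matrix

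$$\begin{pmatrix}1&p^{3/2}\\p^{3/2}&p\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}p&p^{1/2}\\p^{1/2}&p^2\end{pmatrix},$$

respectively. Denote their largest eigenvalues by $\Lambda_u$ and $\Lambda_a$. There are three kinds of event.

1. *Straight along $z$.* Every $x$ bond of an even plane is broken, giving $p^{1/2}$ per site. If $R$ sites of an odd plane disagree with the pattern, at least $L^2-2R$ of its $x$ bonds are broken. Its $x$ and $y$ bonds together then give at most $p^{(L^2-2R)/2}p^R=p^{L^2/2}$. The sum over spins with the remaining $z$ bonds gives $1+p$ per site. Hence the weight is at most
$$w_1=h\,p\,(1+p).$$

2. *Straight along $x$.* Every $z$ bond of an even plane is broken, and all columns alternate. Hence the weight is at most
$$w_2=h\,p\,\Lambda_a.$$

3. *Turn.* First give the unspecified spin the sign of its neighbors in the plane. Half of the $x$ bonds and half of the $z$ bonds of an even plane are then broken, giving $p^{3/4}$ per site. Half of the columns are uniform and half alternate. The unspecified spins occupy one quarter of the plane and are not adjacent. Reversing one costs $p^3$ within the plane and gains at most $p^{-1}$ on its $y$ bonds. Hence the weight is at most
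$$w_3=h\,p^{3/4}(1+p^2)^{1/4}\sqrt{\Lambda_u\Lambda_a}.$$

Take directed self-avoiding paths or cycles, at most one in each even plane. The $\mu$-probability that all are walls is at most the product of the $w_j$ over their vertices, with endpoints omitted. The sum over paths with a given first edge is governed by

$$M=\begin{pmatrix}w_1&2w_3\\2w_3&w_2\end{pmatrix}.$$

**Size of the weights.** Let $t=I_1/I_0$, which is increasing and lies in $[0,1)$. At fixed $K$, both $h$ and $p$ increase with $J$. It therefore suffices to take $J=3K/2\ge3/4$. Along this line $p$ decreases, and

$$\frac{d}{dJ}\ln\big(hp^{3/4}\big)=\frac54t(2J)-2t(J)-\frac54\le-2t(J).$$

Each $w_j$ is $hp^{3/4}$ times an increasing function of $p$. The weights are thus largest at $J=3/4$, and they tend to zero as $K\to\infty$.

At $J=3/4$, the power series give $I_0(3/4)=1.14564\ldots$ and $I_0(3/2)=1.64672\ldots$. It follows that

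$$h<1.255,\qquad p<0.224,\qquad\Lambda_u<1.015,\qquad\Lambda_a<0.619,$$

$$w_1<0.345,\qquad w_2<0.175,\qquad w_3<0.329.$$

The largest eigenvalue of $M$ is less than $0.26+\sqrt{0.085^2+0.658^2}<0.93$. Consequently,

$$\mu(\text{a directed self-avoiding wall of length }l\text{ starts at a given point})\le C\,(0.93)^l.\tag{B3}$$

## Appendix C. Dimerization Order

**Monotonicity.** Ginibre's inequalities [13] state that, in an XY model with nonnegative couplings, the quantities $\cos(\theta_i-\theta_j)$ have nonnegative means and covariances. Regard the $\chi_i$ in one layer as continuous variables. The logarithm of the XY partition function with couplings $J\chi_i\chi_j$ then has nonnegative mixed second derivatives.

The remaining in-plane coupling is $(4K-J)\chi_i\chi_j$, which is ferromagnetic. The vertical coupling is ferromagnetic in $\tau$. The distribution of $\tau$ therefore satisfies the FKG lattice condition [14]. Increasing functions of $\tau$ are positively correlated, and their means increase with the boundary values of $\tau$.

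**Symmetry breaking.** Every dual vertex has equally many incoming and outgoing wall edges. Suppose that the set reachable from a vertex along directed walls is finite. No edge leaves this set, so no edge enters it, and it is the entire wall component. Thus (B3) bounds the diameters of wall components by an exponential tail.

By the Borel-Cantelli lemma, there is almost surely no infinite wall, and only finitely many wall cycles surround any site. Planar duality then gives exactly one infinite cluster of constant $\tau$ in the plane $y=0$. Denote its sign by $S$.

A unit translation of $\sigma$ along $z$ reverses $S$, so $\mu(S=\pm1)=1/2$. Since $S$ is a tail variable, $\mu(\,\cdot\,|S=\pm1)$ are two distinct Gibbs states exchanged by this translation.

The number $m_0=\mu(S\tau_r)$ is the same for all sites $r$ of the plane. The event $S=1$ is an iterated monotone limit of increasing local events, so the FKG inequality applies to it. Put $e_r=(1+\tau_r)/2$. For any finite set $X$ in the plane, both $\prod_Xe_r$ and $\sum_Xe_r-\prod_Xe_r$ are increasing. Hence

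$$0\le\mu\Big(S\prod_{r\in X}e_r\Big)\le\sum_{r\in X}\mu(Se_r)=\tfrac12|X|\,m_0 .$$

If $m_0$ were zero, $S$ would be orthogonal to every local function on the plane. This is impossible, since $S^2=1$. Therefore $m_0>0$.

**Open stacks.** The open stack has the maximal boundary condition, $\tau=+1$ at $z=0$ and $z=N$. It therefore dominates $\mu$ conditioned on any event outside the layers $1,\dots,N-1$.

The event $S=1$ is of this kind, up to a null set. Indeed, $S$ is an $L^1$ limit of local functions and is invariant under even translations along $z$, so these functions can be moved outside the stack. It follows that

$$\langle\tau_r\rangle\ge\mu(\tau_r\,|\,S=1)=\mu(\tau_r)+m_0.$$

The terms $\mu(\tau_r)$ cancel between adjacent layers, which leaves $\mathcal D_z\ge m_0$. This proves Theorem 2(a).

Part (d) follows from Dobrushin's high-temperature uniqueness theorem [15], since (6) is a bounded nearest-neighbor interaction.

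## Appendix D. Phase Correlations

At fixed $\sigma$, each layer is a site-diluted XY model. By Ginibre's inequalities, $G_z$ is at most the correlation function of the undiluted model. That function decays exponentially for $T>T_{XY}$, and the Lieb-Rivasseau inequality [16] makes this uniform on large tori. This proves (b). It also obeys the McBryan-Spencer power-law upper bound [17], which gives the upper bound in (c).

The lower bound uses two published results.

- **Liggett and Steif** [18, Theorem 4.1 and the remark following it]. Take a translation-invariant measure on $\{0,1\}^{\mathbb Z^2}$ that remains positively correlated when conditioned on zeros in any finite set. If an $l\times l$ square is empty with probability at most $\epsilon^{l^2}$ for all large $l$, the measure dominates independent site percolation of density $1-\epsilon$.

- **Dario and Garban** [19, Theorem 1.1 and Remark 1]. There are $\rho_0<1$ and $J_1<\infty$ with the following property. For independent site dilution with density at least $\rho_0$ and coupling $J\ge J_1$, the disorder-averaged XY correlation is at least $c/|\mathbf x|$.

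Fix an odd layer $z$ of the open stack. Let $\pi_l$ be the probability that $\tau=-1$, or equivalently $\chi=0$, on the square $Q=\{0,\dots,l-1\}^2$ in that layer.

Place two copies of the stack in the torus, displaced by the odd distance $N+1$, and let $Q'$ be the copy of $Q$. Given their boundary layers, the two copies are independent. The displacement reverses $\tau$, so monotonicity in the boundary values gives

$$\pi_l^2\le\mu(\tau=-1\text{ on }Q,\ \ \tau=+1\text{ on }Q').$$

At least $l/2$ planes of even $y$ meet these squares. In each such plane, the two rows have opposite signs, so one of them lies in a finite cluster. The outer boundary of this cluster is a directed self-avoiding wall cycle of length $k\ge2l$.

At most $k3^k$ such cycles surround a given site. Let $w=\max_jw_j$, and take $T$ low enough that $w\le1/4$. The chessboard bound applies to all of these planes simultaneously, so for large $l$,

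$$\pi_l^2\le\Big[2\sum_{k\ge2l}k(3w)^k\Big]^{\lceil l/2\rceil}\le(4w)^{l^2}.$$

The conditional positivity required by Liggett and Steif follows from the FKG lattice condition. The paired sites of layer $z$ therefore dominate independent percolation of density $1-2\sqrt w$, uniformly in $N$ and $z$.

Since $K\ge2J/3$, Appendix B shows that $w\to0$ as $J\to\infty$. For $J$ above a numerical constant, we thus have $1-2\sqrt w\ge\rho_0$ and $J\ge J_1$. The XY correlation in any finite box increases with the set of paired sites, and it increases with the box. The Dario-Garban bound then gives $G_z(\mathbf x)\ge c/|\mathbf x|$. This completes the proof of Theorem 2. ∎

## References

[1] J. Lin *et al.*, arXiv:2606.14135.

[2] A. Pikovski, M. Klawunn, G. V. Shlyapnikov and L. Santos, Phys. Rev. Lett. **105**, 215302 (2010); M. A. Baranov, A. Micheli, S. Ronen and P. Zoller, Phys. Rev. A **83**, 043602 (2011); N. Matveeva and S. Giorgini, arXiv:1405.7588.

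[3] A. C. Potter, E. Berg, D.-W. Wang, B. I. Halperin and E. Demler, Phys. Rev. Lett. **105**, 220406 (2010), arXiv:1007.5061.

[4] N. T. Zinner and G. M. Bruun, arXiv:1102.1551; M. Babadi and E. Demler, arXiv:1109.3755; M. Callegari, M. M. Parish and F. M. Marchetti, arXiv:1601.06988. For a review, see M. A. Baranov, M. Dalmonte, G. Pupillo and P. Zoller, Chem. Rev. **112**, 5012 (2012).

[5] D. S. Rokhsar, Phys. Rev. B **42**, 2526 (1990).

[6] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987); V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[7] C. Hainzl and R. Seiringer, Phys. Rev. B **77**, 184517 (2008).

[8] M. Aizenman and B. Simon, Phys. Lett. A **76**, 281 (1980).

[9] M. Hasenbusch, J. Phys. A **38**, 5869 (2005).

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980); M. Biskup, arXiv:math-ph/0610025.

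[11] L. Chayes, R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **171**, 203 (1995).

[12] D.-W. Wang, M. D. Lukin and E. Demler, Phys. Rev. Lett. **97**, 180413 (2006).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[14] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); R. Holley, Commun. Math. Phys. **36**, 227 (1974).

[15] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Chap. 8.

[16] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980); V. Rivasseau, Commun. Math. Phys. **77**, 145 (1980).

[17] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[18] T. M. Liggett and J. E. Steif, Ann. Inst. H. Poincaré Probab. Statist. **42**, 223 (2006), arXiv:math/0504530.

[19] P. Dario and C. Garban, arXiv:2311.16546.
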